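# Zariski closures of Kac–Moody groups in highest weight representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Li and Mokler attached a monoid $M(\rho)$, defined by generators, to an irreducible highest weight representation $\rho$ of a complex Kac–Moody group. They showed that it has the algebraic structure of a reductive monoid. We prove that $M(\rho)$ is the Zariski closure of $\mathbb C^\times\rho(G)$ among the operators that have an adjoint. More generally, we determine this closure, and all points of its coordinate ring, for every generalized Cartan matrix, every algebraically closed field and every family of dominant weights. We extend the structure theorem of Li, Li and Mokler to all these monoids. We also compute their Lie algebras in characteristic zero, and show that $M(\rho)$ is never normal when $\rho$ is infinite-dimensional.

## 1. Introduction

### Setting

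Let $k$ be an algebraically closed field of any characteristic. Let $G$ be a minimal Kac–Moody group over $k$. Its generalized Cartan matrix need not be symmetrizable. We write $T$ for the torus, $X$ for its character lattice, $X^+$ for the dominant weights, $W=N/T$ for the Weyl group, and $B^\pm=TU^\pm$ for the Borel subgroups. Let $L(\lambda)$ be the simple module of highest weight $\lambda\in X^+$, and let $\widehat L(\lambda)$ be the product of its weight spaces.

Fix any subset $\Omega\subseteq X^+$ and put $V=\bigoplus_{\lambda\in\Omega}L(\lambda)$. The group $G$ maps to each of the spaces
$$
\mathsf{Adj}\ \subseteq\ \mathsf{End}=\prod_{\lambda\in\Omega}\operatorname{End}L(\lambda)\ \subseteq\ \mathsf{Mat}=\prod_{\lambda\in\Omega}\operatorname{Hom}(L(\lambda),\widehat L(\lambda)).
$$
Here $\mathsf{Adj}$ consists of the operators that have an adjoint for the contravariant forms. In weight bases, $\mathsf{Mat}$ consists of all families of matrices, $\mathsf{End}$ of the column-finite ones, and $\mathsf{Adj}$ of the row- and column-finite ones. Inside these spaces, subgroups of $G$ stand for their images.

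The Zariski topology is defined by polynomials in the matrix entries. Let $A=A_\Omega$ be the algebra of functions on $G$ generated by the entries.

Let $\Sigma\subseteq X$ be the monoid generated by the weights of $V$. A *face* of $\Sigma$ is a submonoid $F$ such that $a,b\in\Sigma$ and $a+b\in F$ imply $a,b\in F$. Faces of $\Sigma$ correspond to nonempty faces of the cone $\mathbb R_{\ge0}\Sigma$, because a linear relation with positive real coefficients among lattice vectors can be replaced by one with positive integer coefficients. Let $e_F$ be the projection of $V$ onto the sum of the weight spaces with weight in $F$. Define the monoids
$$
M=\langle G,\ e_F : F\text{ a face}\rangle,\qquad \overline N=\bigcup_F Ne_F,\qquad R=\overline N/T .
$$

The monoid $M(\rho)$ of [LLM] is a special case. Take $k=\mathbb C$, replace $G$ by $G\times k^\times$, and let $\Omega$ consist of one weight $\mu$, with $k^\times$ acting by scalars. We use the name $M(\rho)$ for this case over any $k$.

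### Previous results

In finite type these monoids belong to the theory of Putcha, Renner and Vinberg [Pu, Re, Vi]. Beyond finite type, the best results I know are the following.

* For $\Omega=X^+$, a symmetrizable matrix and any field of characteristic zero, $A$ is the Kac–Peterson algebra of strongly regular functions [KP]. In this case Mokler identified the closure of $G$ and determined its structure and Lie algebra [Mo1]. He also found all $k$-points of $A$ [Mo2].
* Li, Li and Mokler [LLM] proved Theorem B below for $M(\rho)$ over $\mathbb C$, without the statement on orbit closures. They announced the description of $M(\rho)$ as a Zariski closure, and the computation of its Lie algebra, for a sequel. I know of no published proof.
* Mokler [Mo3] described the faces of $W$-invariant subcones of the Tits cone, as a first step towards normal Kac–Moody monoids. Solis [So] constructed a related wonderful embedding of loop groups.

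### New results

The completions $\widehat U^\pm$ of $U^\pm$ are defined in §2.

**Theorem A.** *For every generalized Cartan matrix, every $k$ and every $\Omega$:*

1. *The closure of $G$ in $\mathsf{Adj}$ is $M$, and $M=\bigcup_F Ge_FG$.*
2. *The closure of $G$ in $\mathsf{End}$ is $M\widehat U^+$.*
3. *The closure of $G$ in $\mathsf{Mat}$, which is the set of all $k$-points of $A$, is*
$$\widehat U^-M\widehat U^+=\bigsqcup_{r\in\overline N}\widehat U^-r\,\widehat U^+ .$$

**Theorem B.** *In the same generality:*

1. *$M$ is unit regular, and its unit group is the image of $G$.*
2. *$M=\bigsqcup_{r\in R}B^\epsilon rB^\delta$ for all signs $\epsilon,\delta$.*
3. *$Ge_FG=Ge_{F'}G$ if and only if $F'\in WF$. The closure of $Ge_FG$ in $M$ is $\bigcup_{F'\subseteq F}Ge_{F'}G$.*
4. *Every idempotent of $M$ is $G$-conjugate to some $e_F$.*
5. *In $R$, we have $we_F=w'e_{F'}$ if and only if $F=F'$ and $w,w'$ agree on $F$. The monoid $R$ is inverse, and its idempotent lattice is the face lattice of $\Sigma$.*

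**Theorem C.**

1. *If $\operatorname{char}k=0$, the tangent space of $M\subseteq\mathsf{Adj}$ at $1$ is the image of the Kac–Moody algebra $\mathfrak n^-\oplus\operatorname{Lie}T\oplus\mathfrak n^+$.*
2. *For every $k$, if $\dim L(\mu)=\infty$, then the coordinate ring of $M(\rho)$ is not integrally closed.*
3. *Let $\operatorname{char}k=0$, let the matrix be symmetrizable, and put $k[G]=A_{X^+}$. Then $\mathcal C\mapsto A_{\mathcal C\cap X^+}$ is a bijection between the $W$-stable convex cones $0\in\mathcal C\subseteq X_{\mathbb Q}$ contained in the Tits cone and the $G\times G$-stable subalgebras that are integrally closed in $k[G]$. The integral closure of $A_\Omega$ in $k[G]$ corresponds to $\mathbb Q_{\ge0}\Sigma$.*

For $M(\rho)$ over $\mathbb C$, Theorems A(1) and C(1) give the closure and Lie algebra statements announced in [LLM]. Theorem C(2) complements De Concini's theorem that in finite type over $\mathbb C$, $M(\rho)$ is normal exactly when $\mu$ is minuscule [DC]. Theorem C(3) is a Kac–Moody version of the Renner–Vinberg classification.

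In our generality neither a Casimir operator nor complete reducibility is available. We replace them by a rigidity argument (§5). A rank-one identity, applied recursively, shows that a point of the closure is diagonal once its first row and first column have been cleared in one suitable module.

## 2. Notation and standard facts

The simple roots $\alpha_i\in X$ and the simple coroots $\alpha_i^\vee$, for $i$ in a finite set $I$, are both linearly independent. Put $Q_+=\sum_i\mathbb Z_{\ge0}\alpha_i$. We write $\eta_i=\langle\eta,\alpha_i^\vee\rangle$, and $\operatorname{supp}\lambda=\{i:\lambda_i>0\}$ for dominant $\lambda$. For $\beta=\sum n_i\alpha_i\in Q_+$ put $[\beta]=\{i:n_i>0\}$.

For $\lambda\in X^+$, write $\eta\preceq\lambda$ if $\lambda-\eta\in Q_+$ and every connected component of $[\lambda-\eta]$ meets $\operatorname{supp}\lambda$. Such inequalities can be added.

Let $U_\alpha=\{u_\alpha(a):a\in k\}$ be the root group of a real root $\alpha$. Let $x_i(a)$ and $y_i(a)$ be the images of the upper and lower unitriangular matrices under the $i$-th homomorphism $\varphi_i:SL_2(k)\to G$. Let $H^+$ and $H^-$ be the groups generated by all $x_i(a)$ and by all $y_i(a)$, respectively. We use the following facts; see [Ti], [Mar] and [AB, Ch. 8].

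* **(G1)** $G$ is generated by $T$ and $H^\pm$, and $G=U^-NU^+$. Elements of the big cell $G^\circ=U^-TU^+$ factor uniquely.
* **(G2)** $U^\pm=U_{\pm\alpha_i}\ltimes U^\pm_{(i)}$. The group $U^\pm_{(i)}$ contains the other root groups of $U^\pm$ and is normalized by $\varphi_i(SL_2(k))$.
* **(G3)** For $w\in W$, the group $U_w=U^+\cap wU^-w^{-1}$ is a product of finitely many root groups, and $wU^-w^{-1}\subseteq U_wU^-$.

The module $L(\lambda)$ is obtained from the divided-power $\mathbb Z$-form of the complex irreducible module, by tensoring with $k$ and dividing by the radical of the contravariant form. Let $L(\lambda)^\vee$ be its restricted dual, a right $G$-module. Choose highest weight vectors $v_\lambda$, $v_\lambda^*$ with $\langle v_\lambda^*,v_\lambda\rangle=1$. The construction and [K, §§11.2–11.3] give the following.

* **(L1)** The weight spaces are finite-dimensional. Every weight $\eta$ satisfies $\eta\preceq\lambda$ and lies in the convex hull of $W\lambda$.
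* **(L2)** On $L(\lambda)$ and $L(\lambda)^\vee$, the element $u_\alpha(a)$ acts as a locally finite sum $1+\sum_{n\ge1}a^nE_{\alpha,n}$, where $E_{\alpha,n}$ has degree $n\alpha$ on $L(\lambda)$.
* **(L3)** $H^-v_\lambda$ spans $L(\lambda)$, and $v_\lambda^*H^+$ spans $L(\lambda)^\vee$.

Transposition for the contravariant form exchanges rows with columns and $U^+$ with $U^-$. We use this symmetry freely.

### Functions on $G$

A *coefficient* of a module $E$ is a finite sum of functions $g\mapsto\langle\xi,gz\rangle$ with $z\in E$ and $\xi\in E^\vee$. Put $f_\lambda(g)=\langle v_\lambda^*,gv_\lambda\rangle$. Then $f_\lambda(u_-tu_+)=\lambda(t)$, and the two-sided translates of $f_\lambda$ span the coefficients of $L(\lambda)$.

Call a function on $G$ *regular* if its pull-back along every map
$$T\times k^r\to G,\qquad (t,a)\mapsto t\,u_{\beta_1}(a_1)\cdots u_{\beta_r}(a_r)$$
is regular. Define regular functions on $G\times G$ in the same way. Any two points lie in the image of one such map, so the regular functions form a domain.

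If $\operatorname{supp}\lambda=I$, then $f_\lambda$ vanishes outside $G^\circ$. Hence a regular function is determined by its restriction to $G^\circ$. In particular, $f_\lambda f_{\lambda'}=f_{\lambda+\lambda'}$.

**Lemma 1.** *If a tensor product $E$ of modules $L(\lambda)$ contains a nonzero $U^+$-fixed vector $z$ of weight $\nu\in X^+$, then $f_\nu$ is a coefficient of $E$.*

*Proof.* Choose $\xi\in(E_\nu)^*$ with $\langle\xi,z\rangle=1$. Then $\langle\xi,gz\rangle=f_\nu(g)$ on $G^\circ$. ∎

### Completions

The *depth* of a weight $\eta$ of $L(\nu)$ is the height of $\nu-\eta$. Let $L(\nu)_{>d}$ be the sum of the weight spaces of depth greater than $d$.

Enumerate $X^+$ as $\nu^1,\nu^2,\dots$. Let $U^-_d$ be the image of $U^-$ acting on $\bigoplus_{l\le d}L(\nu^l)/L(\nu^l)_{>d}$. It is generated by closed connected subgroups, so it is a closed unipotent group [Bo, §2.2]. Put $\widehat U^-=\varprojlim U^-_d$.

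This group acts on each $\widehat L(\nu)$. Its elements are the limits of sequences $u_n\in U^-$ such that $\xi u_n$ is eventually constant for every $\nu$ and every $\xi\in L(\nu)^\vee$. The group $\widehat U^+$ is defined symmetrically and acts on each $L(\nu)$.

**Lemma 2.** *As sets of operators, $G\widehat U^-\subseteq\widehat U^-G$ and $\widehat U^+G\subseteq G\widehat U^+$.*

*Proof.* Put $\dot s_i=\varphi_i\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The group $G$ is generated by $B^-$ and the $\dot s_i$, so it suffices to consider $\dot s_i\hat u$ with $\hat u=\lim u_n$.

Write $u_n=u_n'y_i(p_n)$ with $u_n'\in U^-_{(i)}$. Choose $\lambda\in X^+$ with $\lambda_i>0$. The polynomial $b\mapsto f_\lambda(x_i(b)u_n)=(1+bp_n)^{\lambda_i}$ is eventually independent of $n$. So $p_n$ is eventually equal to some $p$. Therefore $u_n'$ converges, and so does $\dot s_iu_n'\dot s_i^{-1}\in U^-$. Thus $\dot s_i\hat u\in\widehat U^-\dot s_iy_i(p)$. The second inclusion is symmetric. ∎

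## 3. Highest weights in tensor powers

The next result is an asymptotic substitute for the Parthasarathy–Ranga Rao–Varadarajan theorem of Kumar and Mathieu [Ku, Mat]. It needs no assumption on the matrix or the field. The convex-geometric part of the proof is adapted from [LLM, §3].

**Proposition 3.** *Let $\lambda,\nu\in X^+$ with $\nu\preceq\lambda$. Then $f_{n\nu}$ is a coefficient of $L(\lambda)^{\otimes n}$ for some $n\ge1$, and hence for all multiples of that $n$.*

*Proof.* Let $D$ be the set of $\xi\in X_{\mathbb Q}$ such that, for some $n\ge1$, we have $n\xi\in X^+$ and $f_{n\xi}$ is a coefficient of $L(\lambda)^{\otimes n}$. It contains $\lambda$. It is convex over $\mathbb Q$, because $f_\xi f_{\xi'}=f_{\xi+\xi'}$.

For $J\subseteq I$ of finite type, let $\pi_J(\xi)$ be the unique $W_J$-fixed point of $\xi+\sum_{j\in J}\mathbb Q\alpha_j$. We claim that
$$\pi_J(D)\subseteq D.\tag{1}$$
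Let $\xi\in D$, with $n$ as above. Let $Y\subseteq L(n\xi)$ be the sum of the weight spaces of weights $n\xi-\beta$ with $[\beta]\subseteq J$. It is stable under $B^+$ and under $\dot s_j$ for $j\in J$. Its weights lie between $w_J(n\xi)$ and $n\xi$, where $w_J$ is the longest element of $W_J$. So $d=\dim Y$ is finite.

The antisymmetrized tensor product of a basis of $Y$ is a nonzero $U^+$-fixed vector in $L(n\xi)^{\otimes d}$. Its weight is $W_J$-fixed and lies in $dn\xi-\sum_{j\in J}\mathbb Z_{\ge0}\alpha_j$. This weight is therefore dominant and equals $dn\,\pi_J(\xi)$. Lemma 1 gives (1).

Taking $J=\{i\}$ and using convexity, we obtain
$$\xi\in D,\quad t\in\mathbb Q_{\ge0},\quad(\xi-t\alpha_i)_i\ge0\quad\Longrightarrow\quad\xi-t\alpha_i\in D.\tag{2}$$

Put $\beta=\lambda-\nu$, $K=[\beta]$ and $J=\{i\in K:\nu_i=0\}$. We show that $J$ has finite type. Let $J'$ be a component of $J$, and let $\beta'$ be the part of $\beta$ supported on $J'$. For $i\in J'$,
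$$\beta'_i=\lambda_i-(\beta-\beta')_i\ge0 .$$
These numbers do not all vanish, since otherwise $J'$ would be a component of $K$ missing $\operatorname{supp}\lambda$. By [K, Theorem 4.3], $J'$ has finite type.

Call $\xi$ *$K$-positive* if $\xi_i>0$ for all $i\in K$. Every component of $K$ meets $\operatorname{supp}\lambda$. If $\xi_i>0$, a small step (2) in direction $i$ makes all neighbouring coordinates positive and keeps positive coordinates positive. So $D$ contains $K$-positive points $\xi^0\in\lambda-\sum_{i\in K}\mathbb Q_{\ge0}\alpha_i$ arbitrarily close to $\lambda$.

The Cartan matrix of $J$ is invertible. So there are $K$-positive points $\xi^1\in\nu+\sum_{j\in J}\mathbb Q\alpha_j$ arbitrarily close to $\nu$. Choose $\xi^0$ and $\xi^1$ so that $\xi^0-\xi^1=\sum_{i\in K}t_i\alpha_i$ with all $t_i>0$.

Starting at $\xi^0$, subtract $(t_i/r)\alpha_i$ for each $i\in K$ in turn, and do this $r$ times. The path ends at $\xi^1$ and stays within $O(1/r)$ of the segment $[\xi^0,\xi^1]$. For large $r$ all its points are $K$-positive, so $\xi^1\in D$ by (2). Finally, $\nu=\pi_J(\xi^1)\in D$ by (1). ∎

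Let $E$ be a tensor product of simple highest weight modules, with top weight $\lambda$. Every weight $\nu$ of $E$ satisfies $\nu\preceq\lambda$, and every coefficient of $L(\lambda)$ is a coefficient of $E$. This gives:

**Corollary 4.** *If $\nu$ is a dominant weight of $E$, then $f_{n\nu}$ is a coefficient of $E^{\otimes n}$ for all sufficiently divisible $n$.*

## 4. The highest weight orbit

For symmetrizable matrices in characteristic zero, part (b) of the next result follows from the quadratic equations of Peterson and Kac [PK].

**Proposition 5.** *Let $L=L(\nu)$ and $v=v_\nu$, and let $Z$ be the Zariski closure of $kGv$ in $\widehat L$. Let $z\in Z$ satisfy $\langle v^*,z\rangle=1$.*

*(a) We have $z\in\widehat U^-v$.*

*(b) If $z\in L$, then $z\in U^-v$.*

*Proof.* (a) The $U^-$-orbit $O_d$ of $v$ in $L/L_{>d}$ is closed, because orbits of unipotent groups on affine varieties are closed [Bo, §4.10]. By (G1), every $z'\in kGv$ with $\langle v^*,z'\rangle\ne0$ lies in $\langle v^*,z'\rangle U^-v$. So if a polynomial $P$ vanishes on $O_d$, then the polynomial
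$$\langle v^*,z'\rangle^{1+\deg P}\,P\big(z'/\langle v^*,z'\rangle\big)\tag{3}$$
vanishes on $kGv$, and hence on $Z$. Thus the truncation of $z$ lies in $O_d$ for every $d$.

For large $d$, the elements of $U_d^-$ that carry $v$ to this truncation form a nonempty coset $P_d$ of a closed subgroup. The images of the $P_{d'}$ in $P_d$, for $d'\ge d$, form a decreasing sequence of nonempty closed cosets. This sequence stabilizes. By the Mittag-Leffler criterion, $\varprojlim P_d\ne\emptyset$.

(b) The set $Z$ is stable under $G$ and under scalars. We first show that every nonzero weight vector $z'\in Z$ lies in $k^\times Nv$. By (L3), $\langle v^*,gz'\rangle\ne0$ for some $g\in G$. By (a), Lemma 2 and (G1), $z'=c\,\hat u\,nv$ with $c\in k^\times$, $\hat u\in\widehat U^-$ and $n\in N$. So $cnv$ is a weight component of $z'$, and $z'=cnv$.

Now choose a cocharacter $\gamma$ that is positive on all $\alpha_i$ and separates the finitely many weights occurring in $z$. Let $z_\eta$ be the component of $z$ on which $\gamma$ is least. Then
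$$z_\eta=\lim_{s\to0}s^{-\langle\eta,\gamma\rangle}\gamma(s)z\in Z,$$
so $z_\eta=cnv$. Let $w\in W$ be the class of $n$.

Let $\Xi_0\subseteq L^\vee$ be the sum of the spaces $(L_\zeta)^*$ with $\langle\zeta,\gamma\rangle\ge\langle\eta,\gamma\rangle$. It is finite-dimensional. By (G3) and (L2), so is the span $\Xi$ of $\Xi_0U_w$. Applying (a) to $c^{-1}n^{-1}z$, we find $u\in wU^-w^{-1}$ such that $z$ and $uz_\eta$ agree on $\Xi$.

Write $u=u_1u_2$ with $u_1\in U_w$ and $u_2\in U^-$. Then $u_1^{-1}z$, $u_2z_\eta$ and $z_\eta$ agree on $\Xi_0$. All weights $\zeta$ of $u_1^{-1}z$ satisfy $\langle\zeta,\gamma\rangle\ge\langle\eta,\gamma\rangle$. Hence $u_1^{-1}z=z_\eta$. So $z\in kGv$, and $z\in U^-v$ by (G1). ∎

## 5. Rigidity

Let $\mathbb M$ be the closure of $G$ in $\mathsf{Mat}$. It is the set of $k$-algebra homomorphisms $A\to k$. It is stable under $G\times G$. It is also stable under $\widehat U^-$ on the left and $\widehat U^+$ on the right, because each equation involves only finitely many entries.

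The restriction of $A$ to $T$ is the monoid algebra $k[\Sigma]$. So the closure of $T$ is $\overline T=\operatorname{Hom}(\Sigma,(k,\cdot))$, acting diagonally. For $\tau\in\overline T$, the set $F=\tau^{-1}(k^\times)$ is a face. The restriction $\tau|_F$ extends to a homomorphism $X\to k^\times$, because $k^\times$ is divisible. Hence
$$\overline T=\bigcup_F Te_F\subseteq\mathbb M .$$

Put $\Lambda=\{\nu\in X^+:f_\nu\in A\}$. This is a monoid containing $\Omega$. For $\nu\in\Lambda$, all coefficients of $L(\nu)$ lie in $A$. Evaluating them at $m\in\mathbb M$ defines a linear map $m_\nu:L(\nu)\to\widehat L(\nu)$. This map is compatible with the actions above, and for $\nu\in\Omega$ it is the corresponding component of $m$.

### A rank-one identity

For $g=u_-tu_+\in G^\circ$, define $p_i(g)$, $q_i(g)$ and $c_i(g)$ by
$$u_-\in U^-_{(i)}\,y_i(p_i),\qquad u_+\in x_i(q_i)\,U^+_{(i)},\qquad c_i=\alpha_i(t)^{-1}.$$
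The following is an integrated form of the determinantal (Toda) identity for generalized minors; compare [FZ].

**Lemma 6.** *For $\nu\in X^+$, $g\in G^\circ$ and $a,b\in k$,*
$$
f_\nu\big(x_j(b)\,g\,y_i(a)\big)=f_\nu(g)\cdot
\begin{cases}(1+bp_j)^{\nu_j}(1+aq_i)^{\nu_i},&i\ne j,\\[2pt]
\big((1+bp_i)(1+aq_i)+ab\,c_i\big)^{\nu_i},&i=j.\end{cases}\tag{4}
$$

*Proof.* By (G2), the left side equals $\langle v^*x_j(b)y_j(p_j),\,t\,x_i(q_i)y_i(a)v\rangle$. Both sides are polynomial in $a,b$, so we may assume $(1+aq_i)(1+bp_j)\ne0$. Put $a'=a/(1+aq_i)$ and $b'=b/(1+bp_j)$. Gauss decomposition in $SL_2$ gives
$$x_i(q_i)y_i(a)v=(1+aq_i)^{\nu_i}y_i(a')v,\qquad v^*x_j(b)y_j(p_j)=(1+bp_j)^{\nu_j}v^*x_j(b').$$
Next, $t\,y_i(a')v=\nu(t)\,y_i(c_ia')v$. Finally, $\langle v^*x_j(b'),y_i(c_ia')v\rangle$ equals $1$ if $i\ne j$, and $(1+c_ia'b')^{\nu_i}$ if $i=j$. ∎

We now transfer (4) to points of $\mathbb M$. Fix $\omega\in\Lambda$ and put $S=\operatorname{supp}\omega$. For $i\in S$, write $\omega_i=\ell_ir_i$, where $r_i\ne0$ in $k$ and $\ell_i$ is a power of $\operatorname{char}k$. In characteristic zero, take $\ell_i=1$.

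Take $\nu=\omega$ and $j=i$ in (4). The coefficients of $a^{\ell_i}$, $b^{\ell_i}$ and $(ab)^{\ell_i}$ belong to $A$. They are
$$r_if_\omega q_i^{\ell_i},\qquad r_if_\omega p_i^{\ell_i},\qquad f_\omega\big(r_i^2(p_iq_i)^{\ell_i}+r_ic_i^{\ell_i}\big).$$
Hence $p_i^{\ell_i},q_i^{\ell_i},c_i^{\ell_i}\in A[f_\omega^{-1}]$, and $f_\omega^2c_i^{\ell_i}\in A$. The weight $2\omega-\ell_i\alpha_i$ is dominant, so
$$2\omega-\ell_i\alpha_i\in\Lambda,\qquad f_{2\omega-\ell_i\alpha_i}=f_\omega^2\,c_i^{\ell_i}\qquad(i\in S).\tag{5}$$

Let $A'$ be the algebra of functions on $G^\circ$ generated by $A[f_\omega^{-1}]$ and the $p_i,q_i,c_i$ with $i\in S$. With $\ell=\max(1,\max_i\ell_i)$, we have $\phi^\ell\in A[f_\omega^{-1}]$ for all $\phi\in A'$. Thus every $m\in\mathbb M$ with $f_\omega(m)\ne0$ extends uniquely to a homomorphism $A'\to k$, by $\phi(m)=\big(\phi^\ell(m)\big)^{1/\ell}$.

Consequently, **(4) holds with $g$ replaced by any $m\in\mathbb M$ with $f_\omega(m)\ne0$, for all $i,j\in I$ and all $\nu\in\Lambda$ with $\operatorname{supp}\nu\subseteq S$.** Coordinates with index outside $S$ occur only in factors with exponent zero.

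### Normalized points

Call $m\in\mathbb M$ *normalized* (with respect to $\omega$) if:

* **(N1)** $m_\nu=0$ for all $\nu\in\Lambda$ with $\operatorname{supp}\nu\not\subseteq S$;
* **(N2)** $f_\omega(m)\ne0$, $m_\omega v_\omega\in kv_\omega$ and $v_\omega^*m_\omega\in kv_\omega^*$.

**Proposition 7.** *Every normalized point lies in $\overline T$.*

*Proof.* Put $\chi(\nu)=f_\nu(m)$ for $\nu\in\Lambda$. Put $\kappa_i=c_i(m)$ for $i\in S$. By (5), these numbers are determined by $\chi$. For $i\notin S$, the number $\kappa_i$ may be chosen arbitrarily in Steps 1–3.

*Step 1: the first columns.* Let $h\in H^+$. By (N2), $f_\omega(hm)=\chi(\omega)\ne0$, so (4) applies to $hm$. Taking $a=0$ gives
$$f_\nu(x_j(b)hm)=f_\nu(hm)\big(1+b\,p_j(hm)\big)^{\nu_j}.$$
For $\nu=\omega$ the left side does not depend on $b$. So $p_j(hm)=0$ for all $j\in S$.

By induction on the length of $h$, it follows that $f_\nu(hm)=\chi(\nu)$ whenever $\operatorname{supp}\nu\subseteq S$. By (N1) this holds for all $\nu\in\Lambda$. By (L3) and (5),
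$$m_\nu v_\nu=\chi(\nu)v_\nu\quad(\nu\in\Lambda),\qquad c_i(hm)=\kappa_i\quad(i\in S).$$

*Step 2: one root group.* We claim that
$$m_\nu\,y_i(a)v_\nu=\chi(\nu)\,y_i(\kappa_ia)v_\nu\qquad(\nu\in\Lambda,\ i\in I,\ a\in k).\tag{6}$$
By (N1) we may assume $\operatorname{supp}\nu\subseteq S$. If $i\notin S$, then $U_{-\alpha_i}$ fixes $v_\nu$, and (6) follows from Step 1.

Let $i\in S$. We compute $f_\omega(x_j(b)hm\,y_i(a))$ from (4) in two ways, first at the point $x_j(b)hm$ and then at the point $hm$. By Step 1 this gives
$$\big(1+a\,q_i(x_j(b)hm)\big)^{\omega_i}=\big(1+a\,(q_i(hm)+\delta_{ij}b\kappa_i)\big)^{\omega_i}\quad\text{for all }a.$$
Hence $q_i(x_j(b)hm)=q_i(hm)+\delta_{ij}b\kappa_i$.

By (N2), $f_\omega(my_i(a))$ does not depend on $a$, so $q_i(m)=0$. On $U^+$, the function $q_i$ is a homomorphism with $q_i(x_j(b))=\delta_{ij}b$. Therefore $q_i(hm)=\kappa_iq_i(h)$ for all $h\in H^+$. Applying (4) at $hm$ and at $h$, we get
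$$f_\nu(hm\,y_i(a))=\chi(\nu)\big(1+a\kappa_iq_i(h)\big)^{\nu_i}=\chi(\nu)f_\nu(h\,y_i(\kappa_ia)).$$
The vectors $v_\nu^*h$ span $L(\nu)^\vee$, so (6) follows.

*Step 3: $m$ is diagonal.* Put $m'=y_i(-\kappa_ia)\,m\,y_i(a)$. By (6), $m'_\nu v_\nu=\chi(\nu)v_\nu$. Since $U^-$ fixes $v_\omega^*$, the point $m'$ is again normalized. It has the same $\chi$, and hence the same $\kappa$.

We have $m\,y_i(a)=y_i(\kappa_ia)\,m'$. Induction on $r$, for all normalized points at once, now gives
$$m_\nu\,y_{i_1}(a_1)\cdots y_{i_r}(a_r)v_\nu=\chi(\nu)\,y_{i_1}(\kappa_{i_1}a_1)\cdots y_{i_r}(\kappa_{i_r}a_r)v_\nu .$$
For $\beta=\sum n_i\alpha_i\in Q_+$ put $\kappa^\beta=\prod\kappa_i^{n_i}$, with $0^0=1$. Compare coefficients in $a_1,\dots,a_r$ and use (L3). We find that $m_\nu$ acts on $L(\nu)_{\nu-\beta}$ as the scalar $\chi(\nu)\kappa^\beta$.

*Step 4: the scalars depend only on the weight.* Take $\kappa_i=0$ for $i\notin S$. Let $E$ be a tensor product of modules $L(\nu)$ with $\nu\in\Lambda$, and let $\lambda$ be its top weight. By Step 3, $m$ acts on the weight space of weight $\eta=\lambda-\beta$ by
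$$s_E(\eta)=\chi(\lambda)\kappa^\beta .$$
Let $E'$ be a second such product, with top weight $\lambda'$, in which $\eta=\lambda'-\beta'$ is also a weight. We show that $s_E(\eta)=s_{E'}(\eta)$. By symmetry we may assume $s_E(\eta)\ne0$.

Then $\operatorname{supp}\lambda\subseteq S$, and $\kappa_i\ne0$ for all $i\in[\beta]$. For such $i$, (5) and (N1) give $\operatorname{supp}(2\omega-\ell_i\alpha_i)\subseteq S$. This means that $\langle\alpha_i,\alpha_j^\vee\rangle=0$ for $j\notin S$. Hence $\eta_j=0$ for $j\notin S$, and $\eta+r\omega$ is dominant for large $r$. Tensoring $E$ and $E'$ with $L(\omega)^{\otimes r}$ and replacing $\eta$ by $\eta+r\omega$ multiplies both scalars by $\chi(\omega)^r\ne0$. So we may assume that $\eta$ is dominant.

By Corollary 4, for a suitable $n$ the function $f_{n\eta}$ is a coefficient of both $E^{\otimes n}$ and $E'^{\otimes n}$. It is an eigenfunction of weight $n\eta$ for right translation by $T$. So in each module it can be written using only vectors of weight $n\eta$. Evaluating at $m$, and using $f_{n\eta}(1)=1$, we get
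$$s_E(\eta)^n=f_{n\eta}(m)=s_{E'}(\eta)^n .$$
Thus $s_{E'}(\eta)\ne0$, and so $[\beta']\subseteq S$. The functions $f_\lambda c^\beta$ and $f_{\lambda'}c^{\beta'}$ therefore both lie in $A'$. They coincide, because both send $u_-tu_+$ to $\eta(t)$. Evaluating at $m$ gives $s_E(\eta)=s_{E'}(\eta)$.

Every element of $\Sigma$ is a weight of some $E$, and the scalars are multiplicative under tensor products. So they define a homomorphism $\Sigma\to(k,\cdot)$, and $m\in\overline T$. ∎

## 6. Proof of Theorem A

Let $m\in\mathbb M$, and put $\Gamma=\{\nu\in\Lambda:m_\nu\ne0\}$. A weight $\nu\in\Lambda$ lies in $\Gamma$ exactly when the regular function $(g,h)\mapsto f_\nu(gmh)$ is nonzero. Regular functions form a domain, so $\Gamma$ is a monoid. Hence there is $\omega\in\Gamma$ whose support $S$ contains the supports of all elements of $\Gamma$. Then (N1) holds for $m$ and for all its translates.

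Translating by $G\times G$, we may assume $c=f_\omega(m)\ne0$. The vector $m_\omega v_\omega$ satisfies every polynomial equation of $Gv_\omega$. By Proposition 5(a) and its transpose, there are $u_\pm\in\widehat U^\pm$ with
$$m_\omega v_\omega=c\,u_-v_\omega,\qquad v_\omega^*m_\omega=c\,v_\omega^*u_+ .$$
The point $u_-^{-1}mu_+^{-1}$ is normalized. By Proposition 7,
$$m\in u_-\overline T\,u_+ .\tag{7}$$

Suppose that $m$ is column-finite. We claim that $m_\omega v_\omega\in L(\omega)$. Write $f_\omega(g)=\sum_l\langle\xi_l,gz_l\rangle$, a finite sum with each $z_l$ in a tensor product of modules $L(\lambda)$, $\lambda\in\Omega$. For $g\in G$ and $t\in T$,
$$\sum_\eta\eta(t)\,\langle v_\omega^*g,(m_\omega v_\omega)_\eta\rangle=f_\omega(gtm)=\sum_l\langle\xi_lg,\,t\,mz_l\rangle .$$
The right side involves only the finitely many weights of the vectors $mz_l$, and these do not depend on $g$. The claim follows from (L3).

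By Proposition 5(b), we may then take $u_-\in U^-$. Likewise, if $m$ is row-finite, we may take $u_+\in U^+$. Thus (7) and Lemma 2 give
$$\mathbb M\cap\mathsf{Adj}=G\overline TG,\qquad\mathbb M\cap\mathsf{End}=G\overline TG\,\widehat U^+,\qquad\mathbb M=\widehat U^-G\overline TG\,\widehat U^+ .$$
The inclusions $\supseteq$ follow from the first two paragraphs of §5.

Left and right multiplication by a fixed element are continuous on $\mathsf{Adj}$. So the closure $G\overline TG$ of $G$ is a monoid, and it equals $M$. This proves Theorem A, except for the disjoint decomposition in (3). That is proved together with Theorem B(2) below. ∎

**Remark.** The adjoint condition cannot be dropped. Suppose $\mu\in\Omega$ and $\dim L(\mu)=\infty$. Then infinitely many positive real roots $\beta$ satisfy $\langle\mu,\beta^\vee\rangle>0$. Choose such roots $\beta_1,\beta_2,\dots$ with sufficiently fast growing heights. The product $u_{\beta_1}(1)u_{\beta_2}(1)\cdots$ converges in $\widehat U^+$, and its first row on $L(\mu)$ is nonzero at every weight $s_{\beta_j}\mu$. So $M$ is not closed in $\mathsf{End}$.

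## 7. Proof of Theorem B

If $n\in N$ represents $w$, then $ne_Fn^{-1}=e_{wF}$. Also $e_Fe_{F'}=e_{F\cap F'}$. A face is generated by the weights of $V$ that it contains, so $e_F$ determines $F$.

Call $\nu\in F$ *interior* if for each $\phi\in F$ there is $n\ge1$ with $n\nu-\phi\in F$. The sum of a basis of $\mathbb QF$ chosen inside $F$ is interior. Since $\Sigma$ lies in the Tits cone, every face is $W$-conjugate to one with a dominant interior point.

**Lemma 8.** *Let $\nu$ be an interior point of $F$, and let $\alpha$ be a real root.*

*(a) If $\alpha\in\mathbb QF$, then $U_\alpha$ commutes with $e_F$.*

*(b) If $\alpha\notin\mathbb QF$ and $\langle\nu,\alpha^\vee\rangle\ge0$, then $U_\alpha e_F=\{e_F\}=e_FU_{-\alpha}$.*

*Proof.* The face property gives $F=\Sigma\cap\mathbb QF$. So in case (a), each $\alpha$-string of weights is either contained in $F$ or disjoint from it.

For (b), by (L2) it suffices to show that $\phi+j\alpha\notin\Sigma$ for $\phi\in F$ and $j>0$. Otherwise $\eta=n\nu+j\alpha\in\Sigma$ for some $n$. Then $s_\alpha\eta=n\nu-j'\alpha\in\Sigma$, where $j'=j+n\langle\nu,\alpha^\vee\rangle>0$. Since $j'\eta+j\,s_\alpha\eta=(j+j')n\nu\in F$, we get $\eta\in F$. Hence $\alpha\in\mathbb QF$, a contradiction. ∎

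Let $E$ be an $X$-graded vector space. Call an operator $r$ *monomial* if there is an injective map $\pi$, defined on some set of weights, such that $r$ maps $E_\eta$ isomorphically onto $E_{\pi\eta}$ for $\eta$ in that set and kills the other weight spaces. Call an invertible operator $u$ *unitriangular* if $u-1$ and $u^{-1}-1$ both strictly raise weights, or both strictly lower them.

**Lemma 9.** *If $r,r'$ are monomial, $u,u'$ are unitriangular, and $ur=r'u'$, then $r=r'$.*

*Proof.* Suppose $u'$ raises weights; the other case is the same. Let $\pi,\pi'$ belong to $r,r'$. Take $\eta$ in the domain of $\pi$, and $0\ne z\in E_\eta$. The $\pi\eta$-component of $urz=r'u'z$ is $rz\ne0$. So $\pi\eta=\pi'\eta'$ for some $\eta'\ge\eta$.

The same argument for $u^{-1}r'=ru'^{-1}$ gives $\pi'\eta'=\pi\eta''$ with $\eta''\ge\eta'$. Injectivity forces $\eta''=\eta'=\eta$. Comparing $\pi\eta$-components now gives $rz=r'z$. By symmetry, $\pi$ and $\pi'$ have the same domain. ∎

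**Proof of (1).** By Theorem A(1), every element of $M$ has the form $m=ge_Fh$. Then $m=m(h^{-1}g^{-1})m$. If $m$ is invertible, then $e_F=1$.

**Proof of (2).** We first show that
$$Ge_FG=U^\epsilon Ne_FNU^\delta.\tag{8}$$
Call the right side $Y$. It is stable under left multiplication by $B^\epsilon$. Put $\alpha=\epsilon\alpha_i$. By (G2), $\dot s_iU^\epsilon\subseteq U^\epsilon\dot s_iU_\alpha$. So $Y$ is left $G$-stable once we know that $\dot s_iur\in Y$ for $1\ne u\in U_\alpha$ and $r\in Ne_FN$.

Write $r=ne_{F'}$, where $n$ represents $w$. Apply Lemma 8 to $F'$ and the roots $\pm w^{-1}\alpha$. It shows that $U_\alpha r\subseteq rU^\delta$ or $U_{-\alpha}r\subseteq rU^\delta$. In the first case $\dot s_iur\in\dot s_irU^\delta\subseteq Y$. In the second case, a computation in $SL_2$ gives $\dot s_iu\in U_\alpha TU_{-\alpha}$, so $\dot s_iur\in B^\epsilon rU^\delta\subseteq Y$. Right stability is symmetric. This proves (8).

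By (8) and Lemma 9, $M=\bigsqcup_{r\in\overline N}U^\epsilon rU^\delta$. Since $Tr=rT$, this gives (2).

It also gives $\mathbb M=\bigcup_r\widehat U^-r\widehat U^+$. Suppose that $r'=\hat u_-r\hat u_+$. On each $L(\lambda)$, take the finite corner of the matrices in which rows and columns have depth at most $d$. The corner of $\hat u_-r\hat u_+$ is the product of the three corners. The corners of $r,r'$ are monomial, and those of $\hat u_\pm$ are unitriangular. By Lemma 9, all corners of $r$ and $r'$ agree, so $r=r'$. This completes the proof of Theorem A(3).

**Proof of (3).** If $e_{F'}\in Ge_FG$, then $e_{F'}\in Ne_FN$ by (8) and Lemma 9. Comparing kernels gives $F'\in WF$. The converse is clear.

The closure of $Te_F$ is $\operatorname{Hom}(F,(k,\cdot))$, extended by zero. It contains $e_{F'}$ for every face $F'\subseteq F$.

Conversely, let $e_{F'}$ lie in the closure of $Ge_FG$. After conjugating, we may assume that $F'$ has a dominant interior point $\nu$. By Corollary 4 we may replace $\nu$ by a multiple lying in $\Lambda$. Since $f_\nu(e_{F'})=1$, we have $f_\nu(ge_Fh)\ne0$ for some $g,h\in G$.

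The function $t\mapsto f_\nu(gth)$ is a linear combination of weights of $L(\nu)$, and it is nonzero at $e_F$. So some weight of $L(\nu)$ lies in $F$. By (L1) and the face property, $w\nu\in F$ for some $w\in W$. As $\nu$ is interior to $F'$, it follows that $wF'\subseteq F$.

**Proof of (4).** After conjugation, an idempotent has the form $m=eg$, where $e=e_F$ and $F$ has a dominant interior point. Then $ege=e$. Write $g=u_-nu_+$.

Write $u_\pm$ as products of root elements and apply Lemma 8 to each factor. This yields $a\in U^-$ and $b\in U^+$, both commuting with $e$, such that $eu_-=ae$ and $u_+e=be$. Thus $a(ene)b=e$, and Lemma 9 gives $ene=e$.

So $n$ fixes $eV$ pointwise and permutes the other weight spaces. In particular $en=e$. Also $abe=e$, so $a$ and $b$ are mutually inverse on $eV$. Therefore $m=aeu_+$, and
$$u_+mu_+^{-1}=u_+ea=bae=e .$$

**Proof of (5).** If $we_F=w'e_{F'}$ in $R$, then comparing kernels gives $F=F'$. Comparing the action on weight spaces shows that $w$ and $w'$ agree on $F$.

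For the converse, choose a point of $\mathbb R_{\ge0}F$ that lies only on those reflecting hyperplanes which contain $F$. It lies in the Tits cone, so its stabilizer is generated by reflections. Hence the pointwise stabilizer of $F$ is generated by reflections $s_\alpha$ with $\alpha^\vee|_F=0$. Such an $\alpha$ does not lie in $\mathbb QF$. By Lemma 8(b), $U_{\pm\alpha}e_F=\{e_F\}$, and so $s_\alpha e_F=e_F$ in $R$.

If $we_F$ is idempotent in $R$, then $e_Fwe_F=e_F$. So $w$ fixes $F$ pointwise, and $we_F=e_F$. Thus the idempotents of $R$ are the $e_F$, and they multiply by intersection of faces. A regular monoid whose idempotents commute is inverse. ∎

## 8. Proof of Theorem C

**Proof of (1).** The tangent space $\mathfrak m$ consists of those $\delta\in\mathsf{Adj}$ for which $m=1+\varepsilon\delta$ defines a homomorphism $A\to k[\varepsilon]$, where $\varepsilon^2=0$. It contains $\operatorname{Lie}T$ and the Chevalley generators. It is stable under conjugation by $x_i(a)$ and $y_i(a)$, hence under brackets with the generators. So it contains the image of the Kac–Moody algebra.

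Conversely, let $\delta\in\mathfrak m$. Choose $\omega\in\Lambda$ whose support $S$ contains the supports of all elements of $\Lambda$. Then (N1) is vacuous. Write $m_\omega=1+\varepsilon\delta_\omega$. As in §6, $\delta_\omega v_\omega\in L(\omega)$.

By the equations (3), the vector $\delta_\omega v_\omega$ is, modulo $kv_\omega$, tangent to every orbit $O_d$. In characteristic zero, the Lie algebra of $U_d^-$ is generated by the Lie algebras of the root groups [Bo, §7]. So the tangent space of $O_d$ at $v_\omega$ is the truncation of $\mathfrak n^-v_\omega$. This space is graded, so $\delta_\omega v_\omega\in kv_\omega+\mathfrak n^-v_\omega$. The first row is treated symmetrically. After subtracting elements of $\mathfrak n^\pm$ from $\delta$, we may assume that (N2) holds over $k[\varepsilon]$.

The $\varepsilon$-coefficient of $f_\nu(m)$ is additive in $\nu\in\Lambda$. It extends to an additive map $X\to k$, that is, to an element of $\operatorname{Lie}T$. Subtracting this element, we may assume that $f_\nu(m)=1$ for all $\nu\in\Lambda$. By (5), $c_i(m)=1$ for $i\in S$.

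Steps 1–3 of Proposition 7 remain valid for $k[\varepsilon]$-points. Indeed, in characteristic zero $A'=A[f_\omega^{-1}]$, and for $i\in S$ the polynomial $(1+aq)^{\omega_i}$ determines $q\in k[\varepsilon]$. Taking $\kappa_i=1$ for all $i$ gives $m=1$, so $\delta=0$.

**Proof of (2).** Since $\dim L(\mu)=\infty$, some component $K$ of the Dynkin diagram meets $\operatorname{supp}\mu$ and is not of finite type. By [K, Theorem 4.3], there is $\beta\in Q_+$ with $[\beta]=K$ and $\beta_i\le0$ for all $i$. For every $j\ge1$, the weight $\mu-j\beta$ is then dominant and satisfies $\mu-j\beta\preceq\mu$.

By Proposition 3, $f_{n(\mu-\beta)}\in A$ for some $n\ge1$. Put $\nu=\mu-n\beta$. Then
$$f_\nu=f_{n(\mu-\beta)}/f_\mu^{\,n-1}$$
lies in the fraction field of $A$. By Proposition 3 again, a power of $f_\nu$ lies in $A$.

Suppose that $f_\nu\in A$. It is homogeneous of degree one for the scalars $k^\times$, so it is a coefficient of $L(\mu)$. Its right translates then span a sum of copies of $L(\mu)$. But they span a copy of $L(\nu)$, and $\nu\ne\mu$. This contradiction shows that $A$ is not integrally closed.

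**Proof of (3).** In this case tensor products of the modules $L(\lambda)$ are completely reducible [K, §10.7]. This gives the Peter–Weyl decomposition
$$k[G]=\bigoplus_{\lambda\in X^+}L(\lambda)^\vee\otimes L(\lambda)$$
into pairwise non-isomorphic simple $G\times G$-modules [KP]. So every stable subalgebra is a sum of these modules and has the form $A_\Omega$.

For a cone $\mathcal C$ as in the statement, put
$$A(\mathcal C)=\{f\in k[G]:\ (t\mapsto f(gth))\in k[\mathcal C\cap X]\text{ for all }g,h\in G\}.$$
This is a stable subalgebra. By (L1), it contains $f_\lambda$ exactly when $\lambda\in\mathcal C$. Hence $A(\mathcal C)=A_{\mathcal C\cap X^+}$. It determines $\mathcal C$, because $\mathcal C=W\cdot\mathbb Q_{\ge0}(\mathcal C\cap X^+)$.

The ring $k[\mathcal C\cap X]$ is the directed union of the corresponding rings for the polyhedral subcones of $\mathcal C$. Each of those is integrally closed in $k[X]$. So $A(\mathcal C)$ is integrally closed in $k[G]$.

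Finally, given $\Omega$, take $\mathcal C=\mathbb Q_{\ge0}\Sigma$. Then $A_\Omega\subseteq A(\mathcal C)$. If $\nu\in\mathcal C\cap X^+$, then a multiple of $\nu$ lies in $\Sigma$. By Corollary 4, a power of $f_\nu$ lies in $A_\Omega$. So $f_\nu$ and all its translates are integral over $A_\Omega$. Thus $A(\mathcal C)$ is the integral closure of $A_\Omega$ in $k[G]$. In particular, every integrally closed stable subalgebra has the form $A(\mathcal C)$. ∎
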